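\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbf P}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Pois}{Pois}

\title[Degree-dependent thresholds for rational canonical forms]{Degree-Dependent Thresholds and an Exact Criterion for Universality of Rational Canonical Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

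\begin{document}

\begin{abstract}
Let $A_n\in\Mat_n(\F_p)$ have independent $\alpha_n$-balanced entries, and fix finitely many irreducible polynomials of degree at least $d$. We show that the associated primary partitions of $A_n$ have independent Cohen-Lenstra limits whenever
$$dn\alpha_n-\log n\longrightarrow+\infty.$$
This proves a conjecture of Shen, and the condition is optimal. The same threshold holds for polynomial cokernels over $\Z_p$.

More generally, we describe the distribution throughout the range $n\alpha_n\to\infty$. There, universality holds if and only if, with high probability, the prescribed eigenvalues have no left or right eigenvector supported on at most $n/3$ coordinates. For identically distributed entries and polynomials other than $t$, we deduce that the threshold is $n\alpha_n\to\infty$. We also find the limiting partition for the critical examples of Lee and Shen.
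\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix a prime $p$. A matrix $A\in\Mat_n(\F_p)$ makes $\F_p^n$ into an $\F_p[t]$-module. For a monic irreducible $F\in\F_p[t]$, the $F$-primary part of this module is isomorphic to $\bigoplus_j\F_p[t]/(F^{\lambda_j})$ for a unique partition $\lambda=\lambda^{(F)}(A)$, called its type. These partitions encode the rational canonical form of $A$. For a uniform matrix of large size they are asymptotically independent, with the Cohen-Lenstra laws
$$
\mu_F(\lambda)=\frac1{|\Aut_F(\lambda)|}\prod_{j\ge1}(1-p^{-j\deg F}),
$$
where $\Aut_F(\lambda)$ is the automorphism group of the module of type $\lambda$.

A random element of $\F_p$ or $\Z_p$ is \emph{$\alpha$-balanced} if no residue class modulo $p$ has probability greater than $1-\alpha$. We use the same word for a matrix with independent $\alpha$-balanced entries, whose laws may differ.

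Shen \cite[Theorem 1.1]{Shen} proved that $\alpha_n$-balanced matrices have the same limit as uniform ones when $n\alpha_n-\log n\to+\infty$. He conjectured \cite[Conjecture 1.4]{Shen} that the threshold drops by a factor of $d$ when all the polynomials considered have degree at least $d$. Our first theorem proves this conjecture.

\begin{theorem}\label{thm:main}
Let $F_1,\ldots,F_r\in\F_p[t]$ be distinct monic irreducible polynomials, and put $d:=\min_i\deg F_i$. Let $A_n\in\Mat_n(\F_p)$ be $\alpha_n$-balanced, where
\begin{equation}\label{eq:threshold}
dn\alpha_n-\log n\longrightarrow+\infty.
\end{equation}
Then the law of $(\lambda^{(F_1)}(A_n),\ldots,\lambda^{(F_r)}(A_n))$ converges to $\prod_{i=1}^r\mu_{F_i}$.
\end{theorem}

By the examples in \cite[Section 3.3]{Shen}, condition \eqref{eq:threshold} is optimal for every choice of $F_1,\ldots,F_r$. We also obtain a $p$-adic version. It was proved by Cheong-Yu \cite[Theorem 1.3]{CY} for constant $\alpha_n$, and by Shen \cite[Theorem 1.4]{ShenRoots} for $n\alpha_n-\log n\to+\infty$.

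\begin{theorem}\label{thm:padic}
Let $Z\in\Z_p[t]$ be monic and nonconstant, let $F_1,\ldots,F_r$ be its distinct monic irreducible factors modulo $p$, and put $d:=\min_i\deg F_i$. Write $\mathcal R:=\Z_p[t]/(Z)$ and $K_i:=\F_p[t]/(F_i)$. If $A_n\in\Mat_n(\Z_p)$ is $\alpha_n$-balanced and \eqref{eq:threshold} holds, then for every finite $\mathcal R$-module $H$,
\begin{equation}\label{eq:CY}
\lim_{n\to\infty}\P\bigl(\Cok Z(A_n)\cong_{\mathcal R}H\bigr)
=\frac1{|\Aut_{\mathcal R}(H)|}\prod_{i=1}^r\prod_{j\ge1}\left(1-\frac{|\Ext^1_{\mathcal R}(H,K_i)|}{|\Hom_{\mathcal R}(H,K_i)|}\,|K_i|^{-j}\right).
\end{equation}
\end{theorem}

Both theorems rest on a description of the distribution that needs only $n\alpha_n\to\infty$, and that remains valid when universality fails. Fix a finite ring
\begin{equation}\label{eq:R}
R=\Z_p[t]/(p^k,Z),\qquad k\ge1,\quad Z\text{ monic and nonconstant},
\end{equation}
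and put $M:=tI_n-A_n\in\Mat_n(R)$. Matrices over $\F_p$ correspond to $k=1$. The \emph{weight} $\wt(g)$ of a vector $g\in R^n$ is the size of its support, and we call $g$ \emph{localized} if $\wt(g)\le n/3$.

Let $S$ be the union of the supports of the localized $g$ with $gM=0$, and let $S'$ be the union of the supports of the localized $h$ with $Mh=0$. Define $M^*$ by retaining the rows of $M$ indexed by $S$ and the columns indexed by $S'$, and replacing every other entry by an independent uniform element of $R$.

\begin{theorem}\label{thm:replace}
Let $A_n\in\Mat_n(\Z_p)$ be $\alpha_n$-balanced with $n\alpha_n\to\infty$. For every finite $R$-module $H$, and all events $\mathcal D_n$ determined by $S$, $S'$ and the retained entries,
$$
\P\bigl(\mathcal D_n\cap\{\Cok M\cong H\}\bigr)=\P\bigl(\mathcal D_n\cap\{\Cok M^*\cong H\}\bigr)+o(1).
$$
\end{theorem}

Write $K_F:=\F_p[t]/(F)$, and let $\theta\in K_F$ be the class of $t$. A left or right \emph{eigenvector at $F$} is a nonzero $g\in K_F^n$ with $gA_n=\theta g$ or $A_ng=\theta g$, respectively. Theorem \ref{thm:replace} gives a necessary and sufficient condition for an individual ensemble to be universal.

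\begin{cor}\label{cor:criterion}
Let $A_n\in\Mat_n(\F_p)$ be $\alpha_n$-balanced with $n\alpha_n\to\infty$, and fix distinct monic irreducible $F_1,\ldots,F_r$. Let $\mathcal E_n$ be the event that $A_n$ has no localized left or right eigenvector at any $F_i$. Then, for all partitions $\lambda^{(1)},\ldots,\lambda^{(r)}$,
\begin{equation}\label{eq:criterion}
\P\bigl(\mathcal E_n\cap\{\lambda^{(F_i)}(A_n)=\lambda^{(i)}\text{ for all }i\}\bigr)=\P(\mathcal E_n)\prod_{i=1}^r\mu_{F_i}(\lambda^{(i)})+o(1).
\end{equation}
Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] The joint law of the $\lambda^{(F_i)}(A_n)$ converges to $\prod_i\mu_{F_i}$.
\item[(ii)] The probability that no $F_i$ divides $\det(tI_n-A_n)$ tends to $\prod_i\prod_{j\ge1}(1-p^{-j\deg F_i})$.
\item[(iii)] $\P(\mathcal E_n)\to1$.
\end{enumerate}
\end{cor}

\subsection{Relation to previous work and proof strategy}

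For uniform matrices we refer to Fulman \cite{Fulman} and Cheong-Huang \cite{CH}. Universality of the primary partitions for constant $\alpha_n$ is due to Shen \cite{Shen25}. For ordinary cokernels, Wood \cite{Wood} treated constant $\alpha_n$, and Nguyen-Wood \cite{NW} treated $n\alpha_n/\log n\to\infty$. Lee \cite{Lee} over $\F_p$, and Jung-Lee-Yu \cite{JLY} over $\Z_p$, reached $\alpha_n=c\log n/n$ with $c>1$. The closest results to ours are those of Shen \cite{Shen,ShenRoots}. The argument of \cite{Shen} bounds surjection moments by an absolute Fourier sum in which the action of $t$ no longer appears. Such a bound cannot distinguish $F$ from $t$, so it cannot pass below $\log n/n$.

Our proof has two parts, and neither computes the surjection moments. To prove Theorem \ref{thm:replace}, we delete a bounded number of randomly chosen columns. With high probability this neither creates nor destroys a localized kernel vector. The deleted columns are then as equidistributed in the cokernel of the others as the localized vectors allow.

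Exposing or replacing columns in this way goes back to Maples \cite{Maples}; see also \cite{NW} and Lvov \cite{Lvov}. We use the popular values and the two-point reduction of Lee \cite{Lee}, and an averaging over columns in the style of Rudelson-Vershynin \cite{RV}. The principle that small configurations account for the excess corank of a sparse matrix appears, in characteristic zero, in Costello-Vu \cite{CV} and Glasgow-Kwan-Sah-Sawhney \cite{GKSS}. An analogue of the equivalence of (i) and (ii), for Haar matrices with certain zero patterns, was found by Jang-Kaplan-Lee-Yu \cite{JKLY}.

The second part excludes localized eigenvectors, and this is where the degree enters. After the two-point reduction, $A_n$ is a sparse perturbation of an arbitrary matrix $B$ over $\F_p$. If $\deg F=d$, Galois conjugation shows that every $s\times s$ principal submatrix of $\theta I-B$ has nullity at most $s/d$. We show that this gives the hypothesis of the Rado-Horn partition theorem for a suitable family of vectors. The resulting H\"older-type inequality, Lemma \ref{lem:enumerator}, counts the sparse approximate eigenvectors of every $B$. In effect it replaces the $n^s$ choices of a support of size $s$ by $n^{s/d}$.

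\subsection{Ensemble-dependent thresholds and the critical window}

Condition \eqref{eq:threshold} is the threshold for the whole class of balanced matrices. When the entries share one law and $t$ is excluded, the logarithm disappears.

\begin{theorem}\label{thm:iid}
Suppose that for each $n$ the entries of $A_n$ are identically distributed, and that no $F_i$ equals $t$. Then Theorems \ref{thm:main} and \ref{thm:padic} hold with \eqref{eq:threshold} replaced by $n\alpha_n\to\infty$. This is optimal: for Bernoulli$(c/n)$ entries with fixed $c>0$, the law of $\lambda^{(F)}(A_n)$ does not converge to $\mu_F$ for any $F\ne t$.
\end{theorem}

Finally, consider the critical model of \cite[Section 3.3]{Shen}. Let $\deg F=d$. Let $B_n$ be block diagonal, with $\lfloor n/d\rfloor$ companion blocks $C(F)$ and a remaining block of size less than $d$. For fixed $c\in\mathbb R$, put
\begin{equation}\label{eq:model}
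A_n=B_n+E_n\in\Mat_n(\F_p),\qquad \alpha_n=\frac{\log n+c}{dn},
\end{equation}
where $E_n$ has independent Bernoulli$(\alpha_n)$ entries. For $F=t$ this is the Bernoulli example of Lee \cite{Lee}. These papers show that the model is not universal, and we identify its limit. For earlier work on the rank of i.i.d.\ matrices at this scale, see Balakin \cite{Balakin} and Cooper \cite{Cooper}.

\begin{theorem}\label{thm:window}
Let $a,b\sim\Pois(e^{-c}/d)$, and let $X_0$ be an $F$-primary module whose type has law $\mu_F$, all three independent. Choose successively extensions of $\F_p[t]$-modules
$$
0\to K_F^b\to X_1\to X_0\to0,\qquad 0\to X_1\to X_2\to K_F^a\to0,
$$
each with uniformly random class in the corresponding $\Ext^1$ group. In the model \eqref{eq:model}, $\lambda^{(F)}(A_n)$ converges in law to the type of $X_2$.

In particular, the multiplicity of $F$ in $\det(tI_n-A_n)$ converges in law to the sum of $|\lambda|$, where $\lambda\sim\mu_F$, and an independent $\Pois(2e^{-c}/d)$ variable.
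\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects standard tools. Section \ref{sec:replace} proves Theorem \ref{thm:replace}, and Section \ref{sec:localized} estimates the probability of a localized eigenvector. Section \ref{sec:limit} deduces the universality statements, and Section \ref{sec:critical} treats the critical examples.

\subsection{AI statement}

The arguments and the text of this paper were produced by an AI system.

\section{Preliminaries}\label{sec:prelim}

Throughout, $R$ is a ring of the form \eqref{eq:R}. It is a product of finite local rings. Its residue fields are the $K_F$ with $F$ dividing $Z$ modulo $p$, and these are themselves of the form \eqref{eq:R}. For a submodule $W\subseteq R^n$, let $W^\perp$ be its annihilator under the dot product.

\begin{lemma}\label{lem:algebra}
The following hold.
\begin{enumerate}
\item[(a)] There is an additive character $\psi$ of $R$ whose kernel contains no nonzero ideal. The additive characters of $R^n/W$ are the maps $x\mapsto\psi(g\cdot x)$ with $g\in W^\perp$, and these are distinct. Hence $|W||W^\perp|=|R|^n$ and $W^{\perp\perp}=W$.
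\item[(b)] Each residue field $K_F$ is isomorphic as an $R$-module to an ideal of $R$. Every nonzero $g\in R^n$ has a nonzero multiple with all coordinates in one such ideal.
\item[(c)] Two generating $s$-tuples of an $R$-module differ by an element of $\GL_s(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), represent $x\in R$ by a polynomial over $\Z/p^k\Z$ of degree less than $\deg Z$. Put $\psi(x):=e^{2\pi iy/p^k}$, where $y$ is its coefficient of $t^{\deg Z-1}$. If $x\ne0$, a power of $t$ moves the leading coefficient of $x$ to this position, so $\psi$ is nontrivial on $Rx$. Thus the characters $x\mapsto\psi(g\cdot x)$ of $R^n$ are distinct, and by counting there are no others. Such a character is trivial on $W$ exactly when the ideal $g\cdot W$ is zero.

For (b), let $\mathfrak m$ be a maximal ideal. Then $\mathfrak m^\perp$ is killed by $\mathfrak m$ and has order $|R/\mathfrak m|$, so it is isomorphic to $R/\mathfrak m$. A generator of a simple submodule of $Rg$ has its coordinates in some $\mathfrak m^\perp$.

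For (c), we may assume that $R$ is local. By Nakayama's lemma, elementary operations turn each tuple into a minimal generating tuple followed by zeros. A matrix carrying one minimal generating tuple to another is invertible modulo the maximal ideal, and hence invertible.
\end{proof}

By (a), the cokernel, left kernel and right kernel of a square matrix over $R$ have the same order. By (b), $S=S'=\emptyset$ if and only if $A_n$ has no localized eigenvector at any irreducible factor of $Z$ modulo $p$.

The next estimate is a form of Wood's \cite[Section 2]{Wood}.

\begin{lemma}\label{lem:fourier}
Let $V$ be a finite abelian group killed by $p^k$, let $y_1,\ldots,y_s\in V$, and let $\xi_1,\ldots,\xi_s\in\Z_p$ be independent and $\alpha$-balanced. Let $w>0$. Suppose that, with at most $N$ exceptions including the trivial character, every character of $V$ is nontrivial on $y_i$ for at least $w$ indices $i$. Then, for all $y\in V$,
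$$
\Bigl|\P\Bigl(\sum_i\xi_iy_i=y\Bigr)-\frac1{|V|}\Bigr|\le\frac{N-1}{|V|}+e^{-w\alpha/p^{2k}}.
$$
\end{lemma}

\begin{proof}
Two independent copies $\xi,\xi'$ of an $\alpha$-balanced variable differ modulo $p$ with probability at least $\alpha$. For a $p^k$th root of unity $\zeta\ne1$, this gives $|\E\zeta^\xi|^2=\E\operatorname{Re}\zeta^{\xi-\xi'}\le1-\alpha(1-\cos(2\pi/p^k))$. Therefore
\begin{equation}\label{eq:character}
|\E\zeta^\xi|\le e^{-\alpha/p^{2k}},
\end{equation}
and the lemma follows by Fourier inversion.
\end{proof}

We also use three known results.

\begin{lemma}[{Lee \cite[proof of Lemma 2.1]{Lee}}]\label{lem:twopoint}
For $\alpha<1/2$, every $\alpha$-balanced law on $\F_p$ is a mixture of laws $(1-\alpha)\delta_x+\alpha\delta_y$ with $x\ne y$.
\end{lemma}

\begin{theorem}[Horn \cite{Horn}, Rado \cite{Rado}]\label{thm:RH}
A finite family of vectors in a vector space can be partitioned into $d$ linearly independent subfamilies if and only if every subfamily $\mathcal Z$ satisfies $|\mathcal Z|\le d\dim\operatorname{span}\mathcal Z$.
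\end{theorem}

\begin{theorem}[Friedman-Washington \cite{FW}; see \cite{CH} for this setting]\label{thm:FW}
Let $\mathcal O_F$ be the completion of $\F_p[t]$ at $F$. The type of the cokernel of a Haar matrix in $\Mat_n(\mathcal O_F)$ converges in law to $\mu_F$.
\end{theorem}

\section{Proof of the main results}

We write $A=A_n$, $\alpha=\alpha_n$ and $\omega:=n\alpha$. In Sections \ref{sec:replace}--\ref{sec:limit}, $A$ is $\alpha$-balanced and $\omega\to\infty$. An event holds \emph{with high probability} if its probability is $1-o(1)$, and all estimates are uniform over the entry laws. The transpose of $A$ is also $\alpha$-balanced, so each statement about left kernels has a counterpart for right kernels.

\subsection{Replacement by uniform entries}\label{sec:replace}

Let $\Lambda$ and $\Lambda'$ be the sets of localized vectors, including zero, in the left and right kernels of $M$. Call $g\in R^n$ \emph{$\delta$-spread} if $\psi(g_i)\ne1$ for at least $\delta n$ indices $i$.

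\begin{prop}[Approximate kernel vectors]\label{prop:structure}
There is a constant $0<\kappa\le1/(3|R|)$, depending only on $R$, with the following properties.
\begin{enumerate}
\item[(a)] Fix $0<\delta\le\kappa$. With high probability, every $g\in R^n$ with $\wt(gM)\le\kappa n$ either has weight at most $|R|\delta n$, or is $\delta$-spread and has weight greater than $n/3$.
\item[(b)] Fix $m\ge1$ and $\varepsilon>0$. Let $\Omega$ be the union of the supports of $g$ and of $gM$, over all localized $g$ with $\wt(gM)\le m$. With high probability, $|\Omega|\le\varepsilon n$.
\item[(c)] For every fixed $N$,
$$
\lim_{L\to\infty}\limsup_{n\to\infty}\P\bigl(|\Lambda|\le N,\ |\Lambda'|\le N,\ |\Cok M|>L\bigr)=0.
$$
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:replace}, assuming Proposition \ref{prop:structure}]
Put $N:=|H|$, and let $\mathcal N$ be the event that $|\Lambda|,|\Lambda'|\le N$. The sets $\Lambda$ and $\Lambda'$ also lie in the left and right kernels of $M^*$. Hence each of $\Cok M\cong H$ and $\Cok M^*\cong H$ implies $\mathcal N$. We take the new entries of $M^*$ from a uniform matrix $U\in\Mat_n(R)$ independent of $A$.

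\emph{Step 1: deleting random columns.}
Fix $m\ge1$, and let $J$ be a uniform $m$-subset of $\{1,\ldots,n\}$, independent of $A$ and $U$. Let $M_J$ be $M$ with the columns in $J$ deleted, and regard $R^{J^c}$ as a submodule of $R^n$. Let $\Lambda_J,\Lambda'_J$ be the sets of localized vectors in the left and right kernels of $M_J$, and let $S_J,S'_J$ be the unions of their supports. Define $M^\circ$ like $M^*$, using $S_J$, $S'_J$ and the same $U$.

Apply Proposition \ref{prop:structure}(b) to $M$ and to its transpose. The set $J$ avoids both resulting sets $\Omega$ with probability at least $1-2m\varepsilon-o(1)$, and $\varepsilon$ is arbitrary. In that case a localized $g$ with $gM$ supported in $J$ has $gM=0$, and every vector of $\Lambda'$ vanishes on $J$. So with high probability
\begin{equation}\label{eq:same}
\Lambda_J=\Lambda,\quad\Lambda'_J=\Lambda',\quad S_J=S,\quad S'_J=S',\quad M^\circ=M^*.
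\end{equation}

Let $\mathcal F$ be the $\sigma$-algebra generated by $J$, $M_J$, and the rows of $M$ indexed by $S_J$. The set $S_J$ depends only on $J$ and $M_J$. Therefore, given $\mathcal F$, the entries $A_{ij}$ with $i\notin S_J$ and $j\in J$ are independent and keep their original laws. Let $\mathcal G\in\mathcal F$ be the event that
\begin{itemize}
\item $|\Lambda_J|,|\Lambda'_J|\le N$ and $|S_J|\le\kappa n/2$;
\item every vector in the left kernel of $M_J$ is localized or $\kappa$-spread;
\item the right kernel of $M_J$ equals $\Lambda'_J$.
\end{itemize}
On $\mathcal N$, the first two conditions fail with probability $o(1)$, by \eqref{eq:same} and Proposition \ref{prop:structure}(a),(b). A vector of weight greater than $n/3$ vanishes on $J$ with probability at most $(2/3)^m$. Since the right kernel of $M$ has order $|\Cok M|$, for every $L$ we have
$$
\P(\mathcal N\setminus\mathcal G)\le\P(\mathcal N\cap\{|\Cok M|>L\})+L(2/3)^m+o(1).
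$$
By Proposition \ref{prop:structure}(c), $\limsup_n\P(\mathcal N\setminus\mathcal G)\to0$ as $m\to\infty$. By \eqref{eq:same}, $\mathcal D_n$ agrees with an event in $\mathcal F$ up to probability $o(1)$. It therefore suffices to prove that, uniformly on $\mathcal G$,
\begin{equation}\label{eq:conditional}
\bigl|\P(\Cok M\cong H\mid\mathcal F)-\P(\Cok M^\circ\cong H\mid\mathcal F)\bigr|\le O_{R,N}(2^{-m})+o(1).
\end{equation}
The theorem then follows by letting $n\to\infty$ and afterwards $m\to\infty$. From now on we condition on $\mathcal F$ and assume $\mathcal G$.

\emph{Step 2: replacing the deleted columns.}
Let $\widetilde M$ be obtained from $M$ by replacing the entries in $S_J^c\times J$ by those of $U$. The module $Y:=\Cok M_J$ has order $|R|^m|\Lambda'_J|\le N|R|^m$. Let $V\subseteq Y$ be the image of $R^{S_J^c}$.

A nontrivial character of $V$ extends to $Y$, so it is given by some $g$ in the left kernel of $M_J$. This $g$ is not supported in $S_J$, so it is not localized, and hence it is $\kappa$-spread. The character is therefore nontrivial on the image of the standard basis vector $e_i$ for at least $\kappa n/2$ indices $i\notin S_J$.

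By Lemma \ref{lem:fourier} with one exceptional character, for each $j\in J$ the part of the $j$th column of $M$ outside $S_J$ has an image in $V$ that is within $o(1)$ of uniform in total variation. For $\widetilde M$ this image is exactly uniform. The $m$ columns are independent, and each cokernel is the quotient of $Y$ by their images. Thus the laws of $\Cok M$ and $\Cok\widetilde M$ differ by $o(1)$.

\emph{Step 3: the row module of the other columns.}
Let $T:=(\Lambda'_J)^\perp\subseteq R^{J^c}$. The rows of $M_J$ span $T$, by Lemma \ref{lem:algebra}(a). Let $M^\circ_J$ be $M^\circ$ with the columns in $J$ deleted. Its rows lie in $T$, because the columns in $S'_J$ are retained. We claim that they span $T$ with probability $1-O_{R,N}(2^{-m})$.

If they do not, then for some residue field $K$, of order $q$ say, a nonzero $R$-linear map $f:T\to K$ kills all of them. We have $T=T_0\oplus R^{J^c\setminus S'_J}$ with $T_0\subseteq R^{S'_J}$. The projections to $T_0$ of the rows of $M^\circ_J$ are those of the rows of $M_J$, so they span $T_0$. Hence $f$ must be nonzero on the second summand. A fixed such $f$ kills all rows outside $S_J$ with probability $q^{-(n-|S_J|)}$.

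The map $f$ must also kill the span $W$ of the rows indexed by $S_J$. To count these maps, we use the exact sequence
$$
\Hom_R(R^{J^c}/W,K)\longrightarrow\Hom_R(T/W,K)\longrightarrow\Ext^1_R(R^{J^c}/T,K).
$$
The last group has order $O_{R,N}(1)$, since $|R^{J^c}/T|=|\Lambda'_J|\le N$. The first is the right kernel over $K$ of the $S_J\times J^c$ submatrix of $M$. The left kernel of that submatrix over $K$ embeds in $\Lambda_J$ by Lemma \ref{lem:algebra}(b), so the right kernel has order at most $Nq^{n-m-|S_J|}$. A union bound over $K$ and $f$ proves the claim.

\emph{Step 4: replacing the other columns.}
Condition also on $M^\circ_J$, and suppose that its rows span $T$. The matrices $M_J$ and $M^\circ_J$ have the same rows in $S_J$, and their other rows form two generating tuples of $T/W$. By Lemma \ref{lem:algebra}(c), $QM^\circ_J=M_J$ for some $Q\in\GL_n(R)$ of the block form
$$
Q=\begin{pmatrix}I&0\\ *&Q'\end{pmatrix}
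$$
with respect to $(S_J,S_J^c)$. The columns of $M^\circ$ in $J$ are fixed on $S_J$, and are independent and uniform elsewhere. Multiplication by $Q$ preserves their joint law. Hence $QM^\circ$ has the law of $\widetilde M$. Since $\Cok(QM^\circ)\cong\Cok M^\circ$, Steps 2 and 3 now give \eqref{eq:conditional}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}(a)]
Call a value \emph{popular} for $g$ if it occurs at least $\delta n$ times, and let $V(g)$ be the additive subgroup of $R$ generated by the popular values. At most $|R|\delta n$ coordinates lie outside $V(g)$, so $V(g)=0$ gives the first alternative. If $V(g)$ is a nonzero ideal, then some popular value lies outside $\ker\psi$, and $g$ is $\delta$-spread.

It remains to exclude, for each nonzero subgroup $V$, the vectors with $V(g)=V$ and $\wt(gM)\le\kappa n$ for which either $V$ is not an ideal or $\wt(g)\le n/3$. Fix the set $D:=\{i:g_i\notin V\}$, the values of $g$ on $D$, and $v:=gM$. These data amount to two vectors of weight at most $|R|\kappa n$. We choose $\kappa$ so small that there are at most $e^{n/20}$ possibilities for large $n$.

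Condition on the rows of $A$ in $D$. The equation $gM=v$ reads
\begin{equation}\label{eq:columns}
\sum_{i\notin D}A_{ij}g_i=tg_j-v_j-\sum_{i\in D}A_{ij}g_i,\qquad1\le j\le n.
\end{equation}
For fixed $g$, the left sides are independent elements of $V$. Every nontrivial character of $V$ is nontrivial on a popular value. Since $\delta\omega\to\infty$, Lemma \ref{lem:fourier} bounds the probability of \eqref{eq:columns} by $e^{o(n)}|V|^{-n}$.

We now count the candidates $g$. If $V$ is not an ideal, then $\{x\in V:tx\in V\}$ is a proper subgroup of $V$. The right side of \eqref{eq:columns} must lie in $V$, which confines each $g_j$ with $j\notin D$ to one coset of this subgroup. This leaves at most $(|V|/2)^n$ candidates. If instead $\wt(g)\le n/3$, then Hoeffding's inequality and $|V|\ge2$ leave at most $e^{-n/18}|V|^n$ candidates. The total probability is at most $e^{n/20-n/18+o(n)}=o(1)$.
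\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}(b)]
Fix $0<\eta\le\kappa/(3m)$. By (a) with $\delta=\eta/|R|$, we may assume that no $g$ with $\wt(gM)\le\kappa n$ has weight in $(\eta n,n/3]$. Let $\Gamma$ be the set of localized $g$ with $\wt(gM)\le m$. Each has weight at most $\eta n$.

Suppose that their supports cover more than $2\eta n$ indices. Select vectors of $\Gamma$ one at a time, each covering a new index, and stop once more than $2\eta n$ indices are covered. At most $3\eta n$ indices are then covered, by at most $3\eta n$ vectors. A uniformly random $R$-linear combination of these vectors is nonzero at each covered index with probability at least $1/2$. So some combination $g$ has $\eta n<\wt(g)\le3\eta n\le n/3$ and $\wt(gM)\le3m\eta n\le\kappa n$. This is a contradiction.

The span of $\Gamma$ therefore has order at most $|R|^{2\eta n}$, and it is generated by at most $2\eta n\log_2|R|$ members of $\Gamma$. It follows that $|\Omega|\le2\eta n(1+m\log_2|R|)$, which is at most $\varepsilon n$ for small $\eta$.
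\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}(c)]
The minimal number of generators of $\Cok M$ is the largest corank of $M$ over a residue field. By Lemma \ref{lem:algebra}(b), passing to a residue field does not increase $|\Lambda|$ or $|\Lambda'|$. We may therefore assume that $R$ is a field.

Let $L\ge N$, and let $Y_j$ be the quotient of $R^n$ by all columns of $M$ except the $j$th. Let $\mathcal B_j$ be the event that
\begin{itemize}
\item $|Y_j|>L$, and all but at most $N$ characters of $Y_j$ are given by $\kappa$-spread vectors;
\item the $j$th column vanishes in $Y_j$.
\end{itemize}
Conditioning on the other columns and applying Lemma \ref{lem:fourier} gives $\P(\mathcal B_j)\le N/L+o(1)$.

Suppose that the event in (c) occurs, together with the conclusion of (a) for $\delta=\kappa$. The right kernel has more than $N$ elements, so it contains a vector of weight greater than $n/3$. For every $j$ in its support, the $j$th column lies in the span of the others. Then $Y_j=\Cok M$, and $\mathcal B_j$ holds. By Markov's inequality, more than $n/3$ of the $\mathcal B_j$ occur with probability at most $3N/L+o(1)$.
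\end{proof}

\subsection{Localized eigenvectors}\label{sec:localized}

In this subsection $F$ is a fixed monic irreducible polynomial of degree $d$. We write $K:=K_F$ and $q:=p^d$, and all eigenvectors are left eigenvectors at $F$.

\begin{prop}[Localized eigenvectors at the threshold]\label{prop:localized}
Let $A=B+E$, where $B\in\Mat_n(\F_p)$ is deterministic. Suppose that the entries of $E$ are independent, and that $E_{ij}$ equals a fixed $u_{ij}\in\F_p^\times$ with probability $\alpha<1/2$ and is zero otherwise. Assume that $\tau:=ne^{-d\omega}$ is bounded. Then the following hold uniformly in $B$ and $(u_{ij})$.
\begin{enumerate}
\item[(a)] The probability that $A$ has a localized eigenvector is $O(\tau)+o(1)$.
\item[(b)] With high probability, every localized eigenvector of $A$ is supported on indices of zero rows of $E$.
\end{enumerate}
\end{prop}

The proof needs two lemmas. For any $C\in\Mat_s(\F_p)$, the eigenspaces of the $d$ Galois conjugates of $\theta$ are independent and have equal dimension. Thus
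\begin{equation}\label{eq:galois}
\dim_K\ker(\theta I_s-C)\le s/d.
\end{equation}
Applying this to the principal submatrix on the support shows that every eigenvector of a matrix over $\F_p$ has weight at least $d$.

\begin{lemma}[Weight enumerator inequality]\label{lem:enumerator}
For every $B\in\Mat_n(\F_p)$ and every $x>0$,
$$
\sum_{g\in K^n}x^{\frac1d\wt(g)+\left(1-\frac1d\right)\wt(g(\theta I-B))}\le\bigl(1+(q-1)x\bigr)^n.
$$
\end{lemma}

\begin{proof}
Form a family of $dn$ vectors in $K^n$ by taking each standard basis vector once and each column of $\theta I-B$ exactly $d-1$ times. Let $\mathcal Z$ be a subfamily. Let $I_1$ index the standard basis vectors in $\mathcal Z$, and let $I_2$ index the columns that occur in $\mathcal Z$.

The dimension of the span of $\mathcal Z$ is $|I_1|$ plus the rank of the $I_1^c\times I_2$ submatrix of $\theta I-B$. That submatrix contains the principal submatrix on $I_2\setminus I_1$. By \eqref{eq:galois},
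$$
d\dim\operatorname{span}\mathcal Z\ge d|I_1|+(d-1)|I_2\setminus I_1|\ge|I_1|+(d-1)|I_2|\ge|\mathcal Z|.
$$
By Theorem \ref{thm:RH}, the family splits into $d$ independent subfamilies. It has $dn$ members, so each subfamily is a basis.

Let $w_i(g)$ be the number of vectors $y$ in the $i$th basis with $g\cdot y\ne0$. Then
$$
\sum_{i=1}^dw_i(g)=\wt(g)+(d-1)\wt(g(\theta I-B)),\qquad\sum_{g\in K^n}x^{w_i(g)}=(1+(q-1)x)^n.
$$
The lemma follows by summing the inequality $x^{\frac1d\sum_iw_i(g)}\le\frac1d\sum_ix^{w_i(g)}$ over $g$.
\end{proof}

\begin{lemma}[Intermediate weights]\label{lem:intermediate}
Let $A\in\Mat_n(\F_p)$ be any $\alpha$-balanced matrix with $\omega\to\infty$. There is $c_0=c_0(q)>0$ such that, for all $g\in K^n$ of weight $s\ge1$, all $y\in K$ and all $j$,
\begin{equation}\label{eq:crude}
\P((gA)_j=y)\le e^{-c_0\min(1,s\alpha)}.
\end{equation}
For each fixed $\beta\ge1$, with high probability $A$ has no eigenvector of weight in $[n\omega^{-\beta},n/3]$.
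\end{lemma}

\begin{proof}
Some nonzero value occurs at least $s/q$ times in $g$, and some character is nontrivial on it. Fourier inversion and \eqref{eq:character} bound the probability by $(q-1+e^{-s\alpha/(qp^2)})/q$. This gives \eqref{eq:crude}.

By Proposition \ref{prop:structure}(a) for $R=K$, we need only consider weights $s\le\varepsilon n$, with $\varepsilon>0$ fixed as small as we wish. For $s\alpha\ge1$, each vector is an eigenvector with probability at most $e^{-c_0n}$, and for small $\varepsilon$ there are at most $e^{c_0n/2}$ such vectors. For $s\alpha<1$ and $s\ge n\omega^{-\beta}$, the expected number of eigenvectors of weight $s$ is at most
$$
\binom nsq^se^{-c_0s\omega}\le(eq\omega^\beta e^{-c_0\omega})^s.
$$
The sum of the right side over $s\ge1$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:localized}]
By Lemma \ref{lem:intermediate}, it suffices to consider $g$ of weight $s$ with $d\le s\le n\omega^{-d-2}$. For these weights and large $n$,
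$$
s\alpha\le1,\qquad n(s\alpha)^2\le s\omega^{-d}\le s.
$$
Put $v:=g(\theta I-B)$ and $\ell:=\wt(v)$. Then $g$ is an eigenvector of $A$ exactly when $gE=v$.

Consider the $s$ entries of the $j$th column of $E$ on the support of $g$. If $v_j\ne0$, at least one must be nonzero, which has probability at most $s\alpha$. If $v_j=0$, the number of nonzero entries cannot be exactly one, which has probability
$$
1-s\alpha(1-\alpha)^{s-1}\le e^{-s\alpha+(s\alpha)^2}.
$$
Multiplying over the columns gives $\P(gE=v)\le(es\alpha)^\ell e^{s-s\omega}$.

Put $x:=s/n$ and $\rho:=e\omega^{-2/d}=o(1)$. Since $x^{1/d}\le\omega^{-1-2/d}$, we have $es\alpha=e\omega x\le\rho x^{1-1/d}$. Hence
\begin{equation}\label{eq:single}
\P(gE=v)\le\rho^\ell\Phi(g),\qquad\Phi(g):=x^{(1-1/d)\ell}e^{s-s\omega}.
\end{equation}
Lemma \ref{lem:enumerator} with this value of $x$ yields
\begin{equation}\label{eq:sum}
\sum_{\wt(g)=s}\Phi(g)\le e^{s-s\omega}x^{-s/d}e^{(q-1)s}=\bigl(e^q(\tau/s)^{1/d}\bigr)^s=:\gamma_s.
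\end{equation}
As $\tau$ is bounded, $\sum_{s\ge d}s\gamma_s=O(\tau)$. Together with \eqref{eq:single}, this proves (a).

For (b), consider the event that $gE=v$ and some row of $E$ on the support of $g$ is nonzero. If $\ell\ge1$, it has probability at most $\rho\Phi(g)$. If $\ell=0$, some column must have two nonzero entries on the support of $g$. Choosing that column and bounding the other $n-1$ as before, we get probability at most
$$
n(s\alpha)^2\,e\,\Phi(g)\le es\omega^{-d}\Phi(g).
$$
By \eqref{eq:sum}, the sum of these bounds over $g$ is $o(1)$.
\end{proof}

\subsection{Proof of the limiting rational canonical form}\label{sec:limit}

Let $F_1,\ldots,F_r$ be the irreducible factors of $Z$ modulo $p$, so that $\mathcal E_n=\{S=S'=\emptyset\}$. On this event $M^*$ is the uniform matrix $U\in\Mat_n(R)$, which is independent of $A$. Theorem \ref{thm:replace} therefore gives
\begin{equation}\label{eq:master}
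\P(\mathcal E_n\cap\{\Cok M\cong H\})=\P(\mathcal E_n)\,\P(\Cok U\cong H)+o(1).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
Choose $k_i\ge1$ larger than every part of $\lambda^{(i)}$. Let $R=\F_p[t]/(\prod_iF_i^{k_i})$, and let $H$ be the $R$-module of type $\lambda^{(i)}$ at each $F_i$. The cokernel of $tI-A$ over $\F_p[t]$ is $\F_p^n$ with $t$ acting by $A$. Thus $\Cok M\cong H$ if and only if $\lambda^{(F_i)}(A)=\lambda^{(i)}$ for all $i$. By the Chinese remainder theorem and Theorem \ref{thm:FW}, $\P(\Cok U\cong H)\to\prod_i\mu_{F_i}(\lambda^{(i)})$. So \eqref{eq:master} gives \eqref{eq:criterion}.

By \eqref{eq:criterion}, (iii) implies (i), and (ii) is the case of (i) in which all partitions are zero. If all partitions are zero, then $\mathcal E_n$ holds automatically. The probability in (ii) is therefore $\P(\mathcal E_n)\prod_i\mu_{F_i}(0)+o(1)$, so (ii) implies (iii).
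\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:padic}]
Replacing $\alpha$ by $\min(\alpha,1/3)$ preserves \eqref{eq:threshold}. By Lemma \ref{lem:twopoint}, the law of $A$ modulo $p$ is a mixture of the laws in Proposition \ref{prop:localized}. For every $i$ we have $ne^{-\omega\deg F_i}\le ne^{-d\omega}\to0$. Applying Proposition \ref{prop:localized}(a) to each $F_i$, for $A$ and its transpose, gives $\P(\mathcal E_n)\to1$. Theorem \ref{thm:main} now follows from Corollary \ref{cor:criterion}.

For Theorem \ref{thm:padic}, choose $k$ with $p^{k-1}H=0$, and let $R=\Z_p[t]/(p^k,Z)$. Then $\Cok M$ is the reduction of $\Cok Z(A)$ modulo $p^k$. By Nakayama's lemma, $\Cok Z(A)\cong H$ if and only if $\Cok M\cong H$. Since $\P(\mathcal E_n)\to1$, \eqref{eq:master} gives
$$
\P(\Cok Z(A)\cong H)=\P(\Cok U\cong H)+o(1).
$$
The same identity holds for a Haar matrix over $\Z_p$, which is $1/2$-balanced. For Haar matrices the limit is the right side of \eqref{eq:CY}, by \cite[Theorem 1.3]{CY}.
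\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:iid}]
The preceding deductions use only $\omega\to\infty$ and $\P(\mathcal E_n)\to1$. So we may work modulo $p$, and it suffices to exclude localized left eigenvectors at a fixed $F\ne t$. Let $z$ be a most likely value of an entry. Increasing $\alpha$, we may assume that it has probability exactly $1-\alpha$.

By Lemma \ref{lem:intermediate}, we need only consider $g\in K_F^n$ of weight $1\le s\le n\omega^{-2}$. Put $\sigma:=z\sum_ig_i$. For each $j$,
$$
\P((gA)_j\ne\sigma)\le s\alpha\le1/\omega.
$$
If $\sigma\ne0$, the equations $(gA)_j=0$ off the support hold with probability at most $\omega^{-n/2}$. The total contribution of such vectors is at most $q^n\omega^{-n/2}=o(1)$.

If $\sigma=0$, then $\theta g_j\ne\sigma$ on the support, because $\theta\ne0$. Using \eqref{eq:crude} off the support, we get $\P(gA=\theta g)\le(s\alpha)^se^{-c_0s\omega/2}$. These vectors contribute at most
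$$
\sum_{s\ge1}\binom nsq^s(s\alpha)^se^{-c_0s\omega/2}\le\sum_{s\ge1}\bigl(eq\omega e^{-c_0\omega/2}\bigr)^s=o(1).
$$
Hence $\P(\mathcal E_n)\to1$.
\end{proof}

\subsection{Critical sparse examples}\label{sec:critical}

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:iid}]
We use the tail comparison of \cite{Lee,Shen}. Since $F\ne t$, it divides $t^L-1$ for some $L\ge2$. View $A$ as the adjacency matrix of a digraph, and count the connected components that are directed $L$-cycles. The $j$th factorial moment of this count is
$$
\frac{n(n-1)\cdots(n-jL+1)}{L^j}\Bigl(\frac cn\Bigr)^{jL}\Bigl(1-\frac cn\Bigr)^{2jLn-O(1)}\longrightarrow\Bigl(\frac{(ce^{-2c})^L}{L}\Bigr)^j.
$$
So the count has a Poisson limit with positive mean. Each such component gives a direct summand $\F_p[t]/(t^L-1)$, and hence a part of $\lambda^{(F)}(A)$. Under $\mu_F$, the probability of at least $j$ parts is $O(p^{-j^2\deg F})$. For large $j$ this is smaller than the Poisson tail.
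\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Write $B=B_n$ and $E=E_n$. Fix a partition $\lambda$, and let $R=\F_p[t]/(F^{\lambda_1+1})$. Let $\mathcal I$ be the union of the index sets of the companion blocks whose $d$ rows in $E$ vanish, and let $a_n$ be the number of these blocks. Define $\mathcal I'$ and $b_n$ in the same way using columns.

The probability that $i$ given blocks lie in $\mathcal I$ and $j$ given blocks lie in $\mathcal I'$ is
$$
(1-\alpha)^{dn(i+j)-d^2ij}\sim(e^{-c}/n)^{i+j}.
$$
By the method of factorial moments, $(a_n,b_n)$ converges in law to $(a,b)$. The same estimate shows that $\mathcal I\cap\mathcal I'=\emptyset$ with high probability.

We claim that $S=\mathcal I$ with high probability. Eigenvectors have weight at least $d$, so the support of any eigenvector of $B$ is a union of companion blocks. Each block in $\mathcal I$ supports an eigenvector of $A$, and Lemma \ref{lem:algebra}(b) gives $\mathcal I\subseteq S$.

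Conversely, suppose that a localized $g$ with $gM=0$ is not supported in $\mathcal I$. By Proposition \ref{prop:structure}(b) we may assume that $\wt(g)\le n/4$. The $\mathcal I\times\mathcal I^c$ block of $M$ is zero, so the restriction of $g$ to $\mathcal I^c$ lies in the left kernel of the principal submatrix on $\mathcal I^c$. By Lemma \ref{lem:algebra}(b), the principal submatrix of $A$ on $\mathcal I^c$ has an eigenvector of weight at most $n/4$.

To bound the probability of this, fix $j\ge0$ and a union $I_0$ of $j$ companion blocks. Let $\mathcal B(I_0)$ be the event that the principal submatrix of $A$ on $I_0^c$ has such an eigenvector, while no block outside $I_0$ lies in $\mathcal I$. Apply Proposition \ref{prop:localized}(b) to this submatrix. Outside an event of probability $o(1)$, the eigenvector is supported on rows of $E$ that vanish on $I_0^c$, so it is also an eigenvector of $B$. Then the rows of $E$ of some companion block vanish in the columns $I_0^c$ but not in the columns $I_0$. This has probability $O(n\cdot n^{-1}\cdot\alpha)$, so $\P(\mathcal B(I_0))=o(1)$ uniformly in $I_0$.

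The event $\mathcal B(I_0)$ is independent of the rows of $E$ in $I_0$, which vanish with probability $O(n^{-j})$. Summing over the $O(n^j)$ choices of $I_0$ gives $\P(S\ne\mathcal I,\ a_n=j)=o(1)$. Since $a_n$ is tight, the claim follows. By transposition, $S'=\mathcal I'$ with high probability.

Order the indices with $\mathcal I'$ first and $\mathcal I$ last. With high probability, $M^*$ is the reduction to $R$ of
$$
\begin{pmatrix}\Delta_{b_n}&U_{12}&U_{13}\\0&U_{22}&U_{23}\\0&0&\Delta_{a_n}\end{pmatrix}\in\Mat_n(\mathcal O_F).
$$
Here the $U_{ij}$ are independent Haar matrices, and $\Delta_j$ is the direct sum of $j$ copies of $tI_d-C(F)$, so that $\Cok\Delta_j\cong K_F^j$. By Theorem \ref{thm:FW}, given any fixed value of $(a_n,b_n)$, the module $\Cok U_{22}$ converges in law to $X_0$.

If $D_1,D_2$ are square matrices over $\mathcal O_F$ with nonzero determinant, there is an exact sequence
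$$
0\to\Cok D_1\to\Cok\begin{pmatrix}D_1&W\\0&D_2\end{pmatrix}\to\Cok D_2\to0.
$$
Since $D_2$ gives a free resolution of its cokernel, the map sending $W$ to the class of this extension is a surjective homomorphism onto $\Ext^1(\Cok D_2,\Cok D_1)$. A Haar matrix $W$ therefore gives a uniform class. Applying this twice shows that the cokernel of the three-block matrix converges in law to $X_2$.

That cokernel has type $\lambda$ exactly when its reduction to $R$ does. Theorem \ref{thm:replace} now shows that $\P(\lambda^{(F)}(A)=\lambda)$ tends to the probability that $X_2$ has type $\lambda$. Finally, the length of $X_2$ is $a+b$ plus the length of $X_0$, which gives the statement about multiplicities.
\end{proof}

\end{document}
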